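\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\Hm}{\mathrm{H}_{\mathrm{m}}}
\newcommand{\Hss}{\mathrm{H}_{\mathrm{ss}}}
\newcommand{\Hcts}{\mathrm{H}_{\mathrm{cts}}}
\newcommand{\Hcond}{\mathrm{H}_{\mathrm{cond}}}
\newcommand{\Cc}{\mathcal{C}_{\mathrm{cts}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\eps}{\varepsilon}
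\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\title{Measurable group cohomology and sheaves on compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moore's cohomology of a locally compact second countable group is defined by measurable cochains. Austin and Moore identified it with Wigner's sheaf-theoretic cohomology for Fr\'echet modules and for locally compact, locally contractible modules.

We show that, once open covers are replaced by surjections of compact spaces, no hypothesis on the module is needed: measurable cohomology agrees with condensed group cohomology for all Polish modules. The proof uses random sections of zero-dimensional covers. As a consequence, we extend the comparison with Wigner's theory to a class of modules which includes the spaces $L^p$ for $0\le p<1$.

We then determine exactly which groups satisfy that comparison for all locally contractible modules: they are the finite-dimensional ones. Every infinite-dimensional group has a contractible module for which it fails. For the infinite torus this module can be an F-space, which answers two questions of Austin and Moore.
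\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Cohomology theories for locally compact groups}

Let $G$ be a locally compact, second countable (l.c.s.c.) group, and let $\sfP(G)$ be the category of Polish Abelian groups with a continuous action of $G$ by automorphisms. Moore's groups $\Hm^\ast(G,A)$, for $A\in\sfP(G)$, are computed from the complex of Borel maps $G^n\to A$~\cite{Moo}. They have long exact sequences for all short exact sequences in $\sfP(G)$, and in degree $2$ they classify all topological group extensions. Using only continuous cochains gives a theory $\Hcts^\ast$ which has neither of these properties in general.

A third theory $\Hss^\ast$, due to Wigner~\cite{Wig}, is the cohomology of the semi-simplicial space $G^\bullet$ with coefficients in the sheaves of continuous $A$-valued functions. For locally contractible modules it coincides with Segal's theory~\cite{Seg} and with the cohomology of locally continuous cochains; see Wagemann and Wockel~\cite{WW}. It is often the easiest to compute, because a spectral sequence relates it to the topology of $G$. There is a natural map
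\[\alpha:\Hss^\ast(G,A)\to\Hm^\ast(G,A),\]
and one would like to know when it is an isomorphism.

Wigner proved that it is if $G$ has finite covering dimension and $A$ has a certain lifting property, which all locally contractible modules enjoy (see also~\cite[Section IV]{WW}). For arbitrary $G$, the strongest result I know is Theorem E of Austin and Moore~\cite{AM}: $\alpha$ is an isomorphism if $A$ is a Fr\'echet space, or is locally compact and locally contractible. Austin~\cite{Aus} later gave a more direct proof for discrete $A$. On the other hand, Austin and Moore observed that $\alpha$ is not an isomorphism for $G=\bbT^\bbN$ and $A=(\bbZ/2\bbZ)^\bbN$, contrary to an assertion in~\cite{Tu}.

This leaves two problems. Is there some sheaf theory which computes $\Hm^\ast$ on the whole of $\sfP(G)$? And is $\alpha$ an isomorphism for all locally contractible modules, that is, wherever Moore's and Segal's theories are both defined? We answer both.

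\subsection{A comparison for all Polish modules}

Consider sheaves on the category of compact metrizable spaces, in which the covers are the finite jointly surjective families. These are the light condensed sets of Clausen and Scholze. Both $G$ and $A$ define such sheaves, and the \textbf{condensed cohomology} of $G$ is
\[\Hcond^\ast(G,A):=\Ext^\ast_{\bbZ[G]}(\bbZ,A).\]
Similarly, an l.c.s.c. space $X$ has cohomology groups $\bbH^\ast(X;A):=\Ext^\ast(\bbZ[X],A)$.

\medskip
\noindent\textbf{Theorem A}\quad\emph{For every l.c.s.c. group $G$ and every Polish $G$-module $A$ there is an isomorphism
\[\Hm^\ast(G,A)\cong\Hcond^\ast(G,A),\]
natural in $G$ and $A$ and compatible with connecting maps. In particular, there is a spectral sequence
\[E_1^{pq}=\bbH^q(G^p;A)\Longrightarrow\Hm^{p+q}(G,A)\]
with $E_2^{p0}=\Hcts^p(G,A)$.}
\medskip

The lack of such a spectral sequence for $\Hm^\ast$ is noted in~\cite{Aus}. The closest work on the condensed side is by Brink~\cite{Bri}. She compares $\Hcond^\ast$ with Flach's version~\cite{Fla} of $\Hss^\ast$, with the cohomology of classifying spaces for discrete coefficients, and with $\Hcts^\ast$ for finite-dimensional representations and for solid modules over locally profinite groups. Combined with~\cite{Wig,AM}, such results give special cases of Theorem A.

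The proof in general rests on one observation. A suitable zero-dimensional cover of $X$ has a \emph{random} section which is continuous in probability, although it usually has no continuous section. This is a form of Milyutin's lemma~\cite{Mil}, whose use in place of a continuous section has a precedent in~\cite{RSS}. It allows us to efface every class in $\bbH^q(X;A)$, $q\geq1$, by enlarging $A$ to a group of random variables.

\subsection{Comparison with the semi-simplicial theory}

Theorem A turns the study of $\alpha$ into a local problem about spaces, in which the group law and the action play no part. For a Polish Abelian group $B$ with a chosen invariant metric, let $L^1([0,1],B)$ be the group of measurable maps whose distance from $0$ is integrable. If the metric is bounded, this is the group of all measurable maps under convergence in measure.

Let $\mathfrak A$ be the smallest class of Polish Abelian groups such that
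\begin{itemize}
\item $\mathfrak A$ contains the discrete groups, the Fr\'echet spaces, all the groups $L^1([0,1],B)$, and the spaces $\ell^p$ for $0<p<1$;
\item if $0\to A\to B\to C\to0$ is exact and $A\in\mathfrak A$, then $B\in\mathfrak A$ if and only if $C\in\mathfrak A$.
\end{itemize}

\noindent\textbf{Theorem B}\quad\emph{The map $\alpha$ is an isomorphism for every l.c.s.c. group $G$ and every Polish $G$-module whose underlying group belongs to $\mathfrak A$.}

\emph{In particular, $\Hm^\ast(G,A)\cong\Hcts^\ast(G,A)$ for any continuous action on $A=L^p(\nu)$, where $0\le p<\infty$ and $\nu$ is a $\sigma$-finite measure on a standard Borel space.}
\medskip

The class $\mathfrak A$ contains all Abelian Lie groups, so this includes the comparison in~\cite[Theorem E]{AM}. The proof uses no structure theory for $G$.

\subsection{The r\^ole of finite dimension}

It is tempting to replace $\mathfrak A$ by the class of all locally contractible groups. The next theorem shows that Wigner's hypothesis on $G$ is exactly what this requires. We write $\Cc(G,A)$ for the module of continuous maps $G\to A$.

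\medskip
\noindent\textbf{Theorem C}\quad\emph{There is a contractible and locally contractible Polish Abelian group $W$ for which the following conditions on an l.c.s.c. group $G$ are equivalent:
\begin{enumerate}
\item[(i)] $G$ is finite-dimensional;
\item[(ii)] $\alpha$ is an isomorphism for every locally contractible Polish $G$-module;
\item[(iii)] $\Hm^n(G,\Cc(G,W))=0$ for $n=2$ and $n=4$.
\end{enumerate}}

The module in (iii) is soft in Segal's sense, so its groups $\Hss^n$ vanish for all $n\geq 1$. The implication (i)$\Rightarrow$(ii) is Wigner's, and the new one is (iii)$\Rightarrow$(i). For the infinite torus the failure already occurs among F-spaces (complete metrizable topological vector spaces).

\medskip
\noindent\textbf{Theorem D}\quad\emph{There is a separable F-space $V$ such that, for $G=\bbT^\bbN$ acting trivially on $V$,
\[\Hm^2(G,V)\neq0\qquad\hbox{and}\qquad\Hm^2(G,\Cc(G,V))\neq0=\Hss^2(G,\Cc(G,V)).\]}

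These two assertions answer Questions 4.2 and 6.3 of~\cite{AM}, respectively, in the affirmative.

\section{Preliminaries}

\subsection{Polish modules}

We give each Polish Abelian group a complete invariant metric and write $\|a\|$ for the distance from $a$ to $0$. We call this a norm, although no homogeneity is implied. Quotients carry the quotient norm. For $t$ in $\bbR$ or $\bbT=\bbR/\bbZ$, let $\langle t\rangle$ be the distance from $t$ to $\bbZ$.

A cohomological functor on $\sfP(G)$ is \textbf{effaceable} if each class of positive degree is killed by some closed embedding of modules. We use Buchsbaum's criterion~\cite{Buc}, \cite[Theorem 2]{Moo}: a natural map in degree $0$ from an effaceable cohomological functor to any cohomological functor extends uniquely to all degrees. The extension is an isomorphism if both functors are effaceable and the map is an isomorphism in degree $0$.

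Spaces of maps $G\to A$ carry the diagonal action. The functor $\Hm^\ast$ is effaced by the inclusion of $A$ in the module $L^0(G,A)$ of measurable maps~\cite[Theorem 4]{Moo}. The usual contraction of the bar complex likewise gives
\begin{equation}\label{eq:cts}
\Hcts^n(G,\Cc(G,A))=0\qquad(n\geq1).
\end{equation}
If $A$ is contractible, then a cut-off function composed with the contraction shows that the sheaf of continuous $A$-valued functions on $G^p$ is soft. So, as in~\cite{Seg,WW},
\begin{equation}\label{eq:soft}
\Hss^\ast(G,A)=\Hcts^\ast(G,A)\qquad\hbox{if $A$ is contractible}.
\end{equation}

\subsection{Condensed cohomology}

We identify a space $X$ with the sheaf $T\mapsto\Cc(T,X)$ on compact metrizable spaces, and write $\bbZ[X]$ for the free Abelian sheaf on it. Applying $\Hom_{\bbZ[G]}(-,I^\bullet)$ to the bar resolution $\bbZ[G^{\bullet+1}]\to\bbZ$, where $I^\bullet$ is an injective resolution of $A$, gives a spectral sequence
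\begin{equation}\label{eq:ss}
E_1^{pq}=\bbH^q(G^p;A)\Longrightarrow\Hcond^{p+q}(G,A),\qquad E_2^{p0}=\Hcts^p(G,A).
\end{equation}
It is natural in $G$ and $A$.

The next two lemmas are standard; compare~\cite[Lemma 3.2]{AM} and~\cite[Lecture III]{Sch}. Note that a zero-dimensional l.c.s.c. space is a disjoint union of compact open sets.

\begin{lem}\label{lem:lift}
Let $A\le B$ be a closed subgroup of a Polish Abelian group, $Z$ a zero-dimensional l.c.s.c. space, and $\eta>0$. Every continuous $f:Z\to B/A$ has a continuous lift $\tilde f:Z\to B$ with $\|\tilde f\|\le\|f\|+\eta$ pointwise.
\end{lem}

\begin{proof}
For $k\geq0$ choose a locally constant $g_k$ within $2^{-k-3}\eta$ of $f$, and put $g_{-1}:=0$. Lift $g_k-g_{k-1}$ value by value to a locally constant map, increasing its norm by at most $2^{-k-3}\eta$. The sum of these lifts converges uniformly and is the required map.
\end{proof}

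Every compact metrizable space is an image of the Cantor set. Hence short exact sequences of Polish groups are exact as sheaves, and $\Hcond^\ast(G,\cdot)$ is a cohomological functor on $\sfP(G)$ with $\Hcond^0(G,A)=A^G$.

For a map $\pi:Y\to X$, let $Y^{[k]}$ be the space of $k$-tuples lying in a single fibre, with $Y^{[0]}:=X$. A \textbf{$q$-cochain} on $Y$ is a continuous map $Y^{[q+1]}\to A$, and $d$ is the alternating sum over deletions of one coordinate.

\begin{lem}\label{lem:zero}
If $Z$ is a zero-dimensional l.c.s.c. space and $A$ is Polish, then $\bbH^q(Z;A)=0$ for $q\geq1$.
\end{lem}

\begin{proof}
We may assume that $Z$ is compact. By Cartan's criterion~\cite[Tag 03F9]{Stacks}, it suffices to show that for each surjection $T\to Z$ of compact zero-dimensional metrizable spaces, every $q$-cocycle $c$ on $T$ is a coboundary.

Let $\eta>0$. Choose a locally constant map $c'$ on the full product $T^{q+1}$ such that $\sup\|c'\|\le\sup\|c\|$, and $\|c-c'\|\le\eta$ on $T^{[q+1]}$. Then $\|dc'\|\le(q+2)\eta$ on $T^{[q+2]}$, and hence on a neighbourhood of it. By compactness, there is a clopen partition of $Z$ such that this bound holds for all tuples lying over a single cell. Pick a point $t_P$ over each cell $P$, and set $b(\tau):=c'(t_P,\tau)$ for $\tau\in T^{[q]}$ over $P$. Since $db=c'-dc'(t_P,\cdot)$ over $P$, we have
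\[\sup\|b\|\le\sup\|c\|\qquad\hbox{and}\qquad\sup\|c-db\|\le(q+3)\eta.\]
Repeating this for the cocycle $c-db$, and so on, with summable errors, gives a uniformly convergent series for a primitive of $c$.
\end{proof}

Suppose that $\pi:Y\to X$ is a proper surjection of l.c.s.c. spaces and that $Y$ is zero-dimensional. Then $\pi$ is an epimorphism of sheaves, so $\bbZ[Y^{[\bullet+1]}]$ resolves $\bbZ[X]$. By Lemma~\ref{lem:zero},
\begin{equation}\label{eq:cech}
\bbH^q(X;A)=\frac{\{q\hbox{-cocycles on }Y\}}{\{q\hbox{-coboundaries on }Y\}}.
\end{equation}
This identification respects homomorphisms of coefficients, connecting maps, and restriction to closed subsets of $X$.

\section{Random sections and small cocycles}

\subsection{Random sections}

Let $\Omega:=[0,1)^\bbN$ with the product of Lebesgue measures. For a normed Polish Abelian group $A$, put $LA:=L^1(\Omega,A)$. It is Polish and contains $A$ isometrically as the constant maps.

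\begin{dfn}
A \textbf{Milyutin cover} of an l.c.s.c. space $X$ is a proper surjection $\pi:Y\to X$ from a zero-dimensional l.c.s.c. space, together with a Borel map $r:X\times\Omega\to Y$, such that $\pi(r(x,\omega))=x$, and such that for each $x$ the map $r(\cdot,\omega)$ is continuous at $x$ for almost every $\omega$.
\end{dfn}

Such a cover restricts to one over any closed subset of $X$.

\begin{lem}
Every l.c.s.c. space has a Milyutin cover.
\end{lem}

\begin{proof}
Fix a metric on $X$. For each $n$, let $(\rho_{n,i})_{i\in\bbN}$ be a locally finite partition of unity whose supports $F_{n,i}$ are compact (possibly empty) and have diameter at most $1/n$. Let
\[Y:=\{(x,(i_n)_n)\in X\times\bbN^\bbN:\ x\in F_{n,i_n}\hbox{ for all }n\}.\]
This set is closed. Over a compact subset of $X$ each $i_n$ has finitely many possible values, so the projection $\pi$ to $X$ is proper and $Y$ is l.c.s.c. The projection to $\bbN^\bbN$ is injective, so $Y$ is totally disconnected, and hence zero-dimensional.

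Let $i_n(x,\omega)$ be the index $i$ for which
\[\sum_{j<i}\rho_{n,j}(x)\le\omega_n<\sum_{j\le i}\rho_{n,j}(x),\]
and put $r(x,\omega):=(x,(i_n(x,\omega))_n)\in Y$. For fixed $x$, almost surely no $\omega_n$ equals any of these partial sums. In that case each $i_n(\cdot,\omega)$ is constant near $x$.
\end{proof}

Given a Milyutin cover and an $A$-valued $q$-cochain $c$ with $q\geq1$, define
\[Qc(\tau)(\omega):=c(r(x,\omega),\tau)\qquad(\tau\in Y^{[q]}\hbox{ over }x).\]
By properness and dominated convergence, $Qc:Y^{[q]}\to LA$ is continuous. If $c$ is a cocycle, the equation $dc(r(x,\omega),y_0,\dots,y_q)=0$ says that
\begin{equation}\label{eq:Q}
dQc=c.
\end{equation}
Together with (\ref{eq:cech}), this proves the following.

\begin{prop}\label{prop:efface}
For any l.c.s.c. space $X$ and $q\geq1$, the map $\bbH^q(X;A)\to\bbH^q(X;LA)$ is zero. \qed
\end{prop}

\subsection{From average bounds to uniform bounds}

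We also need a fibrewise version of the regularizing argument in~\cite[Proposition 3.6]{AM}. The dimension-shifting induction below is taken from there, with $r$ in place of Haar measure.

For a $q$-cochain $c$ and a tuple $\tau\in Y^{[k]}$ over $x$, where $0\le k\le q$, let
\[c^\ast(\tau):=\int_{\Omega^{q+1-k}}\big\|c\big(r(x,\omega^1),\dots,r(x,\omega^{q+1-k}),\tau\big)\big\|\,\mathrm d\omega^1\cdots\mathrm d\omega^{q+1-k}.\]
When $k=0$ this is a continuous function on $X$, which we denote by $m_c$. We also regard $m_c$ as a function on each $Y^{[k]}$. For $\tau\in Y^{[q]}$, let $M_c(\tau)$ be the sum of $c^\ast(\tau')$ over all $2^q$ sub-tuples $\tau'$ of $\tau$, the empty one contributing $m_c$.

\begin{prop}\label{prop:reg}
There are absolute constants $C_q$ with the following property. Let $c$ be a $q$-cocycle on a Milyutin cover with values in a normed Polish Abelian group $A$, and let $\eta>0$. Then there is a $(q-1)$-cochain $\beta$ (absent if $q=0$) such that, pointwise,
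\[\|c-d\beta\|\le C_qm_c+\eta\qquad\hbox{and}\qquad\|\beta\|\le C_qM_c+\eta.\]
\end{prop}

\begin{proof}
A $0$-cocycle is constant on fibres, so $C_0:=1$ works. Let $q\geq1$, and put $C:=C_{q-1}$ and $\eta':=\eta/(2q+2)$.

Let $b:=Qc$. By (\ref{eq:Q}), its image $\bar b$ in $LA/A$ is a $(q-1)$-cocycle. We have $\|b(\tau)\|=c^\ast(\tau)$, and so $\bar b^\ast\le c^\ast$ on tuples of length less than $q$. Apply the inductive hypothesis to $\bar b$ with error $\eta'$, and lift the resulting cochains by Lemma~\ref{lem:lift}. This gives $LA$-valued cochains $\kappa$ and $\gamma$, with $\gamma$ absent if $q=1$, such that
\[\|\kappa\|\le Cm_c+2\eta',\qquad\|\gamma\|\le CM_{\bar b}+2\eta',\]
and such that $\beta:=b-\kappa-d\gamma$ takes values in $A$.

Now $c-d\beta=d\kappa$ has norm at most $(q+1)Cm_c+\eta$. Also $M_{\bar b}(\tau')\le M_c(\tau)$ for each of the $q$ faces $\tau'$ of $\tau\in Y^{[q]}$, so
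\[\|\beta\|\le(1+C+qC)M_c+\eta.\]
Thus we may take $C_q:=1+(q+1)C$.
\end{proof}

\section{Agreement with condensed cohomology}

\begin{proof}[Proof of Theorem A]
Both theories are cohomological functors on $\sfP(G)$ equal to $A^G$ in degree $0$, and $\Hm^\ast$ is effaceable. So it suffices to show that $\Hcond^\ast$ is effaceable.

Use bounded norms throughout. Then $LA$ carries the topology of convergence in measure, so it is a Polish $G$-module under the pointwise action. Fix $n\geq1$, and let $F^0\supseteq\dots\supseteq F^n$ be the filtration of $\Hcond^n$ given by (\ref{eq:ss}). Thus $F^p/F^{p+1}=E_\infty^{p,n-p}$, and $F^n$ is the image of $\Hcts^n$.

By Proposition~\ref{prop:efface}, the inclusion $A\to LA$ induces zero on $E_1^{pq}$ for all $q\geq1$, and hence also on $E_\infty^{pq}$. It therefore carries $F^p$ into $F^{p+1}$ whenever $p<n$. Let $B$ be the module obtained from $A$ by applying $L$ a total of $n$ times. It follows that the image of $\Hcond^n(G,A)$ in $\Hcond^n(G,B)$ lies in the image of $\Hcts^n(G,B)$. By (\ref{eq:cts}) and naturality, this is killed by $B\to\Cc(G,B)$. So the closed embedding $A\to\Cc(G,B)$ effaces $\Hcond^n(G,A)$.

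Naturality in $G$ follows from the uniqueness in Buchsbaum's criterion, and the spectral sequence is (\ref{eq:ss}).
\end{proof}

From now on we identify $\Hm^\ast$ with $\Hcond^\ast$.

\section{Agreement with the semi-simplicial theory}

\subsection{A local criterion}

\begin{dfn}
A Polish Abelian group $A$ is \textbf{locally acyclic} on a compact metrizable space $X$ if, for every $q\geq1$ and $\xi\in\bbH^q(X;A)$, each point of $X$ has a compact neighbourhood on which $\xi$ restricts to zero.
\end{dfn}

\begin{prop}\label{prop:local}
If $A\in\sfP(G)$ is locally acyclic on all compact subsets of all powers $G^p$, then $\alpha$ is an isomorphism.
\end{prop}

\begin{proof}
For open $U\subseteq G^p$, let $\tilde U\cong G\times U$ be its preimage under $G^{p+1}\to G\backslash G^{p+1}\cong G^p$. Any $\bbZ[G]$-module $F$ defines a semi-simplicial sheaf $F^\flat$ on $G^\bullet$ by
\[F^\flat(U):=\Hom_{\bbZ[G]}(\bbZ[\tilde U],F).\]
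For $F=A$ this is Wigner's sheaf.

Let $A\to I^\bullet$ be an injective resolution. Inclusions of open sets give monomorphisms of the modules $\bbZ[\tilde U]$, so each $(I^q)^\flat$ is flabby on each $G^p$. The hypercohomology of $(I^\bullet)^\flat$ is therefore computed by its double complex of global sections. This is the double complex behind (\ref{eq:ss}), so $A^\flat\to(I^\bullet)^\flat$ induces a map $\Hss^\ast(G,A)\to\Hm^\ast(G,A)$.

This map is the identity in degree $0$. Given an exact sequence $0\to A\to B\to C\to0$, choose a termwise split exact sequence of injective resolutions. One sees that our map respects connecting maps via the inclusion $B^\flat/A^\flat\to C^\flat$. That is the recursion which defines $\alpha$ in~\cite[Section 6.1]{AM}, so the map is $\alpha$.

Finally, the $q$th cohomology sheaf of $(I^\bullet)^\flat$ on $G^p$ is the sheafification of $U\mapsto\bbH^q(U;A)$. Its stalks may be computed using compact neighbourhoods, so by hypothesis they vanish for $q\geq1$. Hence $A^\flat\to(I^\bullet)^\flat$ is a quasi-isomorphism.
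\end{proof}

\subsection{Proof of Theorem B}

We show that every member of $\mathfrak A$ is locally acyclic on every compact metrizable $X$. Fix a Milyutin cover of $X$, and let $c$ be an $A$-valued $q$-cocycle with $q\geq1$. The first two cases are known (see~\cite{Dyc} and~\cite[Lecture III]{Sch} for discrete groups and Banach spaces), and are included because they are so short.

\emph{Discrete groups}\quad Pick $y$ over $x$. On the fibre over $x$, the cocycle $c$ is the coboundary of $c(y,\cdot)$. Extend the latter to a locally constant $b$ on $Y^{[q]}$. Then $c-db$ is locally constant and vanishes over $x$, so by compactness it vanishes over a neighbourhood of $x$.

\emph{Fr\'echet spaces}\quad The function $Qc(\tau)$ has precompact range, so $b(\tau):=\int_\Omega Qc(\tau)$ exists. It is continuous by dominated convergence in each seminorm, and $db=c$ by (\ref{eq:Q}).

\emph{The groups $A=L^1([0,1],B)$}\quad Here $LA=L^1(\Omega\times[0,1],B)$. Choose an isomorphism of measure spaces $T_k:[0,1]\to\Omega\times[0,1]$ which carries each dyadic interval $I$ of length $2^{-k}$ onto $\Omega\times I$. Composition with $T_k$ is an isometric homomorphism $\phi_k:LA\to A$. It fixes each dyadic step function in $A$ once $k$ is large. Since these are dense, $\phi_k|_A$ tends to the identity uniformly on compact sets. For large $k$, the cochain $b:=\phi_k\circ Qc$ therefore satisfies
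\[\sup\|b\|\le\sup\|c\|,\qquad\sup\|c-db\|=\sup\|c-\phi_k\circ c\|\le\tfrac12\sup\|c\|.\]
Iterating and summing gives a primitive of $c$.

\emph{The spaces $\ell^p$}\quad Give $\bbR$ the norm $\|t\|=|t|^p$, and write $c=(c_i)_i$. Proposition~\ref{prop:reg}, with $\eta=2^{-i}$, gives cochains $\beta_i$ and cocycles $c_i':=c_i-d\beta_i$. Let $\gamma_i:=\int_\Omega Qc_i'$, so that $d\gamma_i=c_i'$. The bound $\|c_i'\|\le C_qm_{c_i}+2^{-i}$ is constant on each fibre, and balls in $\bbR$ are convex, so $\gamma_i$ obeys the same bound. Thus $b_i:=\beta_i+\gamma_i$ satisfies
\[db_i=c_i,\qquad\|b_i\|\le2C_qM_{c_i}+2^{1-i}.\]
Since $c$ has compact range in $\ell^p$,
\[\sum_{i>N}M_{c_i}\le2^q\sup\sum_{i>N}\|c_i\|\longrightarrow0\qquad\hbox{as }N\to\infty.\]
So $(b_i)_i$ is a continuous $\ell^p$-valued primitive of $c$.

\emph{Exact sequences}\quad Let $0\to A\to B\to C\to0$ be exact. The long exact sequence for $\bbH^\ast$ stays exact in the direct limit over the compact neighbourhoods of a point. If the limits for $A$ vanish in positive degrees, those for $B$ and $C$ agree in positive degrees.

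Proposition~\ref{prop:local} now gives the first assertion of Theorem B. For the second, split $\nu$ into its atomic and non-atomic parts. For $p<1$, this writes $L^p(\nu)$ as the sum of $\ell^p$ or a Fr\'echet space and, if $\nu$ is not purely atomic, a copy of $L^1([0,1],\bbR)$, where $\bbR$ has the norm $|t|^p$ if $p>0$ and $\min(1,|t|)$ if $p=0$. Now apply (\ref{eq:soft}). \qed

\medskip
\noindent\emph{Remark}\quad The discrete case, with the flabby resolution from Proposition~\ref{prop:local}, also recovers the known fact that $\bbH^\ast(X;\bbZ)$ is naturally the sheaf cohomology $\rmH^\ast(X,\bbZ)$ for l.c.s.c. $X$. We use this freely below. \fin

\subsection{Finite-dimensional groups}

For completeness we derive Wigner's half of Theorem C from the same criterion. Say that $A$ is $LC^\infty$ if, for each $n$, each neighbourhood $U$ of $0$ contains a neighbourhood $U'$ such that every map $S^n\to U'$ is null-homotopic in $U$. Locally contractible groups are $LC^\infty$.

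Michael's selection theorem~\cite[Theorem 1.2]{Mic}, applied to cosets, gives the following. Let $A\le B$ be closed and $LC^\infty$, and let $X$ be compact, metrizable and finite-dimensional. Then any continuous map $X\to B/A$ has a continuous lift near any given point, with any prescribed value over that point.

\begin{prop}\label{prop:fd}
An $LC^\infty$ Polish Abelian group is locally acyclic on every finite-dimensional compact metrizable space.
\end{prop}

\begin{proof}
First, $LA/A$ is $LC^\infty$ whenever $A$ is. Otherwise there would be maps $f_k:S^n\to LA/A$ tending uniformly to $0$, none of them null-homotopic in some fixed neighbourhood of $0$. Together they define a map on the one-point compactification of a disjoint union of spheres. Lifting it near infinity gives lifts of the $f_k$ which tend uniformly to $0$. But balls around $0$ in $LA$ are contractible, by multiplication with $1_{\{\omega_1\geq t\}}$, and this is a contradiction.

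By Proposition~\ref{prop:efface}, a class in $\bbH^q(X;A)$ is the image under the connecting map of a class in $\bbH^{q-1}(X;LA/A)$. If $q=1$, that class is a map which lifts locally to $LA$. If $q>1$, it vanishes locally by induction on $q$. In either case the original class vanishes locally.
\end{proof}

\section{Counterexamples among infinite-dimensional groups}

For $q\geq1$ we have $E_1^{0q}=0$ in (\ref{eq:ss}). So there is a \textbf{suspension} homomorphism
\[\sigma:\Hm^{q+1}(G,A)\twoheadrightarrow E_\infty^{1q}\subseteq\bbH^q(G;A),\]
natural in $G$ and $A$. Its target depends only on the space $G$ and the group $A$. We will detect measurable classes by showing that their suspensions survive in a contractible group.

\subsection{A contractible group and a cup-product obstruction}

Let
\[W:=\Big\{x\in\bbR^\bbN:\ \sum_{i\geq1}\frac{\langle x_i\rangle}{i}<\infty\Big\},\qquad\|x\|:=\sum_{i\geq1}\Big(\frac{\langle x_i\rangle}{i}+2^{-i}\min(1,|x_i|)\Big).\]
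This norm is complete by Fatou's lemma, and finitely supported sequences are dense, so $W$ is Polish. It contains $\bbZ^\bbN$, with the product topology, as a closed subgroup. The fact that $1/i\to0$ will make $W$ contractible, and the fact that $\sum1/i=\infty$ will give the obstruction.

\begin{lem}\label{lem:W}
The group $W$ is contractible and locally contractible, and so is $\Cc(G,W)$.
\end{lem}

\begin{proof}
For $0\le s<\infty$, let $h_s$ multiply the $i$th coordinate by $\min(1,\max(0,s-i+1))$. Let $h_\infty$ be the identity. Then $h_0=0$. The map $(s,x)\mapsto h_s(x)$ is continuous for finite $s$, since locally it involves finitely many coordinates. For $j=\lceil s\rceil\geq1$ and $x,x'\in W$ we have
\[\|h_s(x')-x'\|\le\frac1{2j}+2^{1-j}+\sum_{i>j}\frac{\langle x_i\rangle}{i}+\|x-x'\|,\]
which gives joint continuity at $s=\infty$.

The maps $h_s$ fix $0$ and are closed under composition. So for any open neighbourhood $U$ of $0$, the set $\{x:\ h_s(x)\in U\hbox{ for all }s\in[0,\infty]\}$ is a contractible open neighbourhood of $0$ inside $U$. Composition with $h_s$ does the same for $\Cc(G,W)$.
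\end{proof}

\begin{prop}\label{prop:cup}
Let $X$ be compact and metrizable, let $q\geq1$, and let $u\in\bbH^q(X;\bbZ^\bbN)$ have coordinates $u_i\in\rmH^q(X,\bbZ)$. If the cup products $u_1u_2\cdots u_m$ are all non-zero, then the image of $u$ in $\bbH^q(X;W)$ is non-zero.
\end{prop}

\begin{proof}
Suppose that the image is zero. Then $u$ is the image under the connecting map of the class of a $(q-1)$-cocycle $\theta:Y^{[q]}\to W/\bbZ^\bbN$ on a Milyutin cover of $X$. The coordinates $\theta_i$ are $\bbT$-valued cocycles. By naturality, the connecting map of $\bbZ\to\bbR\to\bbT$ sends the class of $\theta_i$ to $u_i$.

Give $\bbT$ the norm $\langle\cdot\rangle$. Since $\theta$ has compact range, $\sum_i\langle\theta_i\rangle/i$ is bounded on $Y^{[q]}$. Averaging gives
\[\sum_i\frac{m_{\theta_i}(x)}{i}<\infty,\qquad\hbox{and hence}\qquad\inf_im_{\theta_i}(x)=0\quad\hbox{for every }x\in X.\]
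Let $\eps:=1/(2(q+1)C_{q-1})$. The open sets $U_i:=\{m_{\theta_i}<\eps\}$ cover $X$, so $X=U_1\cup\dots\cup U_m$ for some $m$.

Apply Proposition~\ref{prop:reg} over the compact set $X_i:=\{m_{\theta_i}\le\eps\}$. There $\theta_i$ is cohomologous to a cocycle whose norm is everywhere less than $1/(q+1)$. This lifts to a continuous real cochain with absolute value less than $1/(q+1)$. The coboundary of the lift is integer-valued and is a sum of $q+1$ such terms, so it is zero. Thus $u_i$ vanishes on $X_i$, and hence on $U_i$.

It follows that $u_i$ comes from $\rmH^q(X,U_i;\bbZ)$. So $u_1\cdots u_m$ comes from $\rmH^{mq}(X,X;\bbZ)=0$, which is a contradiction.
\end{proof}

\subsection{Classes with large cup products}

We need some structure theory. The identity component $G_0$ has a connected maximal compact subgroup $K$, and there is a homeomorphism $G_0\cong K\times\bbR^d$ under which $K$ corresponds to $K\times\{0\}$~\cite[Chapter IV]{MZ}. The map $G\to G/G_0$ has a continuous section, by Michael's selection theorem for zero-dimensional domains~\cite{Mic}. In particular, if $G$ is infinite-dimensional then so is $K$.

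\begin{lem}\label{lem:classes}
If $G$ is infinite-dimensional, then there are $q\in\{1,3\}$ and $c_1,c_2,\ldots\in\Hm^{q+1}(G_0,\bbZ)$ such that the classes $u_i:=\sigma(c_i|_K)\in\rmH^q(K,\bbZ)$ satisfy $u_1\cdots u_m\neq0$ for all $m$.
\end{lem}

\begin{proof}
The inclusions $K^p\to G_0^p$ are homotopy equivalences. By (\ref{eq:ss}), restriction from $G_0$ to $K$ is therefore an isomorphism on $\Hm^\ast(\cdot,\bbZ)$. So it suffices to construct the classes on $K$.

By~\cite[Theorem 9.24]{HM}, $K$ modulo its centre is a product of connected simple compact Lie groups. If there are only finitely many factors, then the commutator subgroup of $K$ is a Lie group, so the Abelianization of $K$ is infinite-dimensional and its character group has infinite rank. In either case there is a continuous epimorphism $K\to\prod_{i\geq1}P_i$, where either every $P_i$ is $\bbT$ or every $P_i$ is a connected simple compact Lie group. Let $q:=1$ in the first case and $q:=3$ in the second.

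We claim that for each $P=P_i$, the image of $\sigma$ contains an element of infinite order in $\rmH^q(P,\bbZ)=E_1^{1q}$. This group has positive rank. The differential $d_1$ is the alternating sum of the pullbacks along the two projections and the multiplication $P^2\to P$. It vanishes rationally by the K\"unneth formula, because $\rmH^j(P,\bbQ)=0$ for $0<j<q$. For the same reason, the targets of the later differentials in the rows $0<j<q$ are torsion groups. The target in row $0$ is zero, because $P$ is connected and so $\Hcts^n(P,\bbZ)=0$ for $n\geq1$. Hence a non-zero multiple of any class survives to $E_\infty^{1q}$, which proves the claim.

Choose such a class for each $P_i$, and let $c_i$ be the inflation to $K$ of a preimage under $\sigma$. The product of the first $m$ suspensions is non-zero in $\rmH^\ast(P_1\times\dots\times P_m,\bbR)$ by the K\"unneth formula. Now $K$ is an inverse limit of compact connected Lie groups which map onto $P_1\times\dots\times P_m$. Each of these epimorphisms is injective on real cohomology, since that is given by the bi-invariant forms. By continuity of \v Cech cohomology, $u_1\cdots u_m\neq0$.
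\end{proof}

To pass from $G_0$ to $G$ we need Shapiro's lemma for continuous, rather than measurable, induction. For $B\in\sfP(G_0)$, let
\[\Ind B:=\{f\in\Cc(G,B):\ f(gh)=h^{-1}f(g)\hbox{ for all }g\in G,\ h\in G_0\}.\]
The group $G$ acts on this by left translation, and evaluation at the identity is a $G_0$-map $\mathrm{ev}:\Ind B\to B$.

\begin{lem}\label{lem:shapiro}
Restriction followed by $\mathrm{ev}$ is an isomorphism $\Hm^\ast(G,\Ind B)\to\Hm^\ast(G_0,B)$.
\end{lem}

\begin{proof}
A continuous section identifies $\Ind B$ with $\Cc(G/G_0,B)$, so $\Ind$ is exact by Lemma~\ref{lem:lift}. Our map is thus a morphism of cohomological functors on $\sfP(G_0)$, and it is an isomorphism in degree $0$. It remains to efface its domain.

Let $B':=L^0(G,B)$ and $N:=L^0(G,\Ind B)$. The formula
\[F\mapsto\big(g\mapsto\mathrm{ev}\circ(g^{-1}F)\big)\]
defines a continuous $G$-map $N\to\Ind B'$. On the constants it agrees with the map $\Ind B\to\Ind B'$ induced by the embedding $B\to B'$. That map therefore factors through $\Ind B\to N$, which kills $\Hm^n$ for all $n\geq1$.
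\end{proof}

\subsection{Proof of Theorem C}

Propositions~\ref{prop:local} and~\ref{prop:fd} give (i)$\Rightarrow$(ii). Lemma~\ref{lem:W}, with (\ref{eq:cts}) and (\ref{eq:soft}), gives (ii)$\Rightarrow$(iii).

Suppose that $G$ is infinite-dimensional, and take $q$ and $c_i$ from Lemma~\ref{lem:classes}. Borel representatives of the $c_i$ are the coordinates of a Borel cocycle $G_0^{q+1}\to\bbZ^\bbN$. Let $\xi\in\Hm^{q+1}(G_0,W)$ be its class, where $G_0$ acts trivially on $W$. By naturality of $\sigma$ and Proposition~\ref{prop:cup},
\[\sigma(\xi|_K)\neq0\quad\hbox{in }\bbH^q(K;W).\]

By Lemma~\ref{lem:shapiro}, $\xi$ comes from a class in $\Hm^{q+1}(G,\Ind W)$. Let $\zeta$ be the image of that class under the inclusion of $G$-modules $\Ind W\subseteq\Cc(G,W)$. Evaluation at the identity extends to a continuous homomorphism $\Cc(G,W)\to W$. The extension need not be equivariant, but it still induces a map on $\bbH^q(K;\cdot)$, and that map sends $\sigma(\zeta|_K)$ to $\sigma(\xi|_K)$. Hence $\zeta\neq0$. Since $q+1\in\{2,4\}$, condition (iii) fails. \qed

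\subsection{Proof of Theorem D}

The group $W$ is not a vector space, since it contains $(1,1,\dots)$ but not $(\frac12,\frac12,\dots)$. We replace it by a space of sequences which take few distinct values. Like the example of Rolewicz and Ryll-Nardzewski~\cite{RR}, this space has a subseries convergent series which some bounded multiplier makes divergent.

Let $I_n:=\{1,\dots,3^n\}$. For $x\in\bbR^{I_n}$, let $\|x\|_n$ be the infimum of those $\eps>0$ for which the set $\{0\}\cup\{x_i:\ i\in I_n\}$ can be covered by at most $3^{\eps n}$ closed intervals of length $\eps3^{-n}$. This has the following properties.
\begin{enumerate}
\item[(a)] $\|x+y\|_n\le\|x\|_n+\|y\|_n$, and $\|\lambda x\|_n\le\|x\|_n$ for $|\lambda|\le1$. For the first inequality, add each interval of one cover to each interval of the other.
\item[(b)] $\|\cdot\|_n$ induces the Euclidean topology and is complete. Indeed, $\|x\|_n\le2\cdot3^n\max_i|x_i|$, and conversely $\max_i|x_i|\le3^{-n}\|x\|_n$ once $\|x\|_n$ is so small that only one interval is allowed.
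\item[(c)] If $x\in\{-1,0,1\}^{I_n}$, then $\|x\|_n\le1/n$, because three intervals suffice.
\item[(d)] If $x_i\equiv i3^{-n}\pmod1$ for every $i$, then $\|x\|_n\geq1$. For the $3^n$ values $x_i$ are at least $3^{-n}$ apart, so with $\eps<1$ each needs its own interval.
\end{enumerate}
Let $J$ be the disjoint union of the $I_n$, and let
\[V:=\Big\{(x^{(n)})_n\in\prod_n\bbR^{I_n}=\bbR^J:\ \|x^{(n)}\|_n\to0\Big\},\qquad\|x\|:=\sup_n\|x^{(n)}\|_n.\]
By (a) and (b), $V$ is a separable F-space with continuous coordinates. By (c), it contains $\{0,1\}^J$ with the product topology. By (d), the reduction map $V\to\bbT^J$ is not surjective. Let $\Lambda:=V\cap\bbZ^J$, a closed subgroup.

Write $G=\bbT^J$. The cocycle $\{s\}+\{t\}-\{s+t\}$ on $\bbT$, where braces denote fractional parts, takes values in $\{0,1\}$ and describes the non-split extension $\bbZ\to\bbR\to\bbT$. The kernel of $\sigma$ on $\Hm^2(\bbT,\bbZ)$ is the image of $\Hcts^2(\bbT,\bbZ)=0$. So the suspension of this cocycle is a non-zero element of $\rmH^1(\bbT,\bbZ)$. Applying the cocycle in every coordinate gives a Borel cocycle $c:G^2\to\{0,1\}^J\subset\Lambda$. The coordinates $u_j\in\rmH^1(G,\bbZ)$ of its suspension have non-zero product over every finite subset of $J$.

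Suppose that this suspension vanishes in $\bbH^1(G;V)$. Then it is the image under the connecting map of a continuous map $\theta:G\to V/\Lambda$. Each $u_j$ is then the pullback of a class in $\rmH^1(\bbT,\bbZ)$ along the coordinate $\theta_j:G\to\bbT$. For each finite $F\subset J$, the map $(\theta_j)_{j\in F}:G\to\bbT^F$ is therefore non-zero on top-degree cohomology, so it is surjective. By compactness, $(\theta_j)_{j\in J}:G\to\bbT^J$ is surjective. This is impossible, since it factors through $V/\Lambda$.

So $c$ has non-zero suspension as a $V$-valued cocycle, and $\Hm^2(G,V)\neq0$. Evaluation at the identity is a left inverse to the inclusion $V\to\Cc(G,V)$, so the suspension is also non-zero with coefficients in the F-space $\Cc(G,V)$. Hence $\Hm^2(G,\Cc(G,V))\neq0$, whereas $\Hss^2(G,\Cc(G,V))=0$ by (\ref{eq:cts}) and (\ref{eq:soft}). \qed

\medskip
\noindent\emph{Remark}\quad The class of $c$ has no continuous representative, by (\ref{eq:cts}). A locally trivial principal bundle over $G$ with contractible structure group is trivial. So the central extension of $\bbT^\bbN$ by $V$ defined by $c$ has no continuous local cross-section. \fin

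\section{Open questions}

Theorem C characterizes the groups for which $\alpha$ is an isomorphism on all locally contractible modules. I have not obtained a matching characterization of the modules: Proposition~\ref{prop:local} gives only a sufficient condition, and Theorem B a list of examples.

\begin{ques}
Which separable F-spaces are locally acyclic on all compact metrizable spaces? Does this hold for every separable quasi-Banach space?
\end{ques}

The proof of Theorem D uses classes of degree $1$ on the underlying space of the group. For products of simple groups we needed classes of degree $3$, and there the proof of Proposition~\ref{prop:cup} depends on the particular form of $W$.

\begin{ques}
Does every infinite-dimensional l.c.s.c. group have an F-space module for which $\alpha$ is not an isomorphism? The first case to consider is $\mathrm{SU}(2)^\bbN$.
\end{ques}

\end{document}
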